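\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assum}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}_v}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}

\title{Joint Maximum \emph{a Posteriori} Estimation of State Paths and Drifts:\\
Asymptotic Efficiency and the Failure of Minimum Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The state path and the drift parameters of a stochastic differential equation can be estimated together by minimizing one cost. The Onsager--Machlup functional gives the joint maximum \emph{a posteriori} (MAP) estimator, and dropping its divergence term gives the minimum energy estimator. We determine which of the two identifies the drift. The systems are nonlinear, of any order $r$, driven by additive noise, and observed only through noisy samples of their output. Let $T$ be the record length, $\Delta$ the sampling period, $\sigma$ the measurement noise level, and $\eta=\Delta+(\sigma^2\Delta)^{1/2r}$. We prove that the joint MAP estimate lies within $O_P(\eta+\sqrt{\eta/T})$ of the maximum likelihood estimate computed from the complete noise-free state path. It is therefore asymptotically efficient when $T\eta^2\to0$, and this condition cannot be weakened in general. The minimum energy estimate is in general inconsistent: it fits the velocity of the probability flow instead of the drift. For first-order systems, the trapezoidal scheme remains efficient at every step size, whereas refining the Euler scheme destroys consistency. For a nonparametric drift, the joint estimator attains the rate of the complete record.
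\end{abstract}

\section{Introduction}

Identifying a stochastic differential equation (SDE) from sampled, noisy measurements is difficult because the likelihood of its parameters is an integral over all state paths. A common way around the integral is to treat the path as one more unknown and to minimize a single cost over path and parameters. Weak-constraint data assimilation \cite{tremolet} and spline-based identification \cite{varziri} use a cost that adds the energy of the process noise to the measurement misfit.

Dutra, Teixeira and Aguirre \cite{dta14} clarified what such costs mean. The energy cost, which is the limit of the Euler discretization, finds the most probable \emph{noise} path. The most probable \emph{state} path minimizes the Onsager--Machlup cost, which has an extra divergence term and is the limit of the trapezoidal discretization. They left open whether either estimator is statistically better, and they named rank-deficient noise and joint parameter estimation as next steps. In \cite{dta17} they developed both joint estimators, and their simulations showed that minimum energy is biased for damping parameters. To our knowledge, no consistency theorem has been proved for the joint MAP estimator. There is also reason to doubt one, since maximizing over a growing number of latent variables is a classical source of inconsistency \cite{neyman,little}.

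The statistical literature takes another route, through contrasts built from difference quotients or local averages with corrections derived for each setting. This has been done for noisy samples of the full state \cite{favetto,nakakita,schmisser} and for partially observed second-order systems \cite{gloter,pokern,samson,bruckner}. These methods do not say what the joint estimators converge to. We know of no efficiency theorem among them for nonlinear systems of arbitrary order observed through a noisy output.

Here we show that the Onsager--Machlup cost, evaluated along the estimated path, reproduces the log-likelihood of the unobserved true path. This holds uniformly in the parameters and with a sharp error order. The mechanism is known in other settings. Smooth approximations of a diffusion lead to Stratonovich integrals \cite{wong}, and the likelihood can be written in that form at the price of a divergence term \cite{diehl}. Stratonovich averages estimate a mean velocity rather than the drift \cite{nelson,frishman}, and the divergence term is the one used in score matching \cite{hyvarinen}. What must be proved is that a path which depends on future measurements and on the unknown drift creates no further bias.

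Our contributions are
\emph{i)} the consistency and efficiency of joint MAP estimation, under a sharp condition on the sampling;
\emph{ii)} the exact limit of minimum energy estimation;
\emph{iii)} the corresponding results for the trapezoidal and Euler schemes; and
\emph{iv)} a nonparametric convergence rate.

Section~\ref{sec:ex} solves a scalar example and Section~\ref{sec:setup} defines the estimators. Sections~\ref{sec:spline}--\ref{sec:integrals} study the smoother obtained with zero drift, and Section~\ref{sec:limit} proves the main theorem. Discretizations and nonparametric drifts are treated in Sections~\ref{sec:disc} and~\ref{sec:np}. Examples and conclusions follow in Sections~\ref{sec:examples} and~\ref{sec:concl}.

\section{Motivating example}\label{sec:ex}

Let $X$ be the stationary solution of $\mathrm{d}X_t=-\theta_*X_t\dd t+\mathrm{d}W_t$, and suppose that $X_k:=X(k\Delta)$ is measured exactly on $[0,T]$. Among the paths through these points, minimize
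\[
\tfrac12\int_0^T(\dot\phi+\theta\phi)^2\dd t-\tfrac12\kappa\theta T .
\]
The weight $\kappa=1$ gives the Onsager--Machlup cost and $\kappa=0$ gives the energy cost. With $S_1=\sum(X_{k+1}-X_k)^2$ and $S_2=\sum(X_k^2+X_{k+1}^2)$, the minimum is
\[
\frac{\theta S_1}{2\sinh\theta\Delta}+\frac{\theta S_2}{2}\tanh\frac{\theta\Delta}{2}
+\frac\theta2\big(X(T)^2-X(0)^2\big)-\frac{\kappa\theta T}{2}.
\]
Its derivative in $\theta$, divided by $T$, equals
\[
\theta\Big(\frac{\Delta S_2}{2T}-\frac{\Delta S_1}{6T}\Big)-\frac\kappa2+O_P(\Delta^2+T^{-1}).
\]
As $T\to\infty$ and $\Delta\to0$, we have $S_1/T\to1$. The statistic $\Delta S_2/2T$ has mean $1/2\theta_*$ and standard deviation of order $T^{-1/2}$. The minimizer over a compact interval $[0,\theta_{\max}]$ with $\theta_{\max}>\theta_*$ is therefore
\begin{equation}\label{eq:ou}
\hat\theta=\kappa\theta_*\big(1+\tfrac13\theta_*\Delta\big)+o_P(\Delta)+O_P(T^{-1/2}).
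\end{equation}
Thus \emph{the minimum energy estimate tends to zero whatever the true damping is}. The MAP estimate is consistent. Its bias $\theta_*^2\Delta/3$ is small compared with its standard error exactly when $T\Delta^2\to0$.

\section{Continuous-discrete joint estimation}\label{sec:setup}

Fix an order $r\ge1$. The output $X$ takes values in $\R^d$, the state is $Z=(X,X^{(1)},\dots,X^{(r-1)})\in\R^{rd}$, and its last block is $V=X^{(r-1)}$. The system and its measurements are
\begin{equation}\label{eq:sde}
\mathrm{d}V_t=f_*(Z_t)\dd t+G\dd W_t,\qquad
Y_k=X(t_k)+\sigma R^{1/2}\xi_k,\qquad t_k=k\Delta,\quad 0\le k\le N,
\end{equation}
with $T=N\Delta\ge1$ and $\sigma\ge0$. The case $r=1$ has full-rank noise, as in \cite{dta14}. For $r\ge2$ the noise is rank-deficient and most of the state is hidden.

\begin{assum}[state and measurement processes]\label{as:state}\hfill
\begin{enumerate}[a.]
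\item The matrices $G$ and $R$ are fixed and known, $G$ is invertible, and $R$ is positive definite.
\item The drift $f_*$ is $C^3$, with bounded derivatives of orders one to three.
\item The state is stationary and ergodic, and its law $\pi$ has moments of all orders.
\item The $\xi_k$ are independent standard normal vectors, independent of $(Z,W)$.
\end{enumerate}
\end{assum}

Conditions for ergodicity can be found in \cite{msh}. After a linear change of the output coordinates we may take $G=\mathrm I$ and $R$ diagonal, and we write $\sigma_i=\sigma R_{ii}^{1/2}$. We also write $\pi(H)=\int H\dd\pi$, and $\dv$ for the divergence in the last block $v$ of $z$.

\begin{assum}[model]\label{as:model}\hfill
\begin{enumerate}[a.]
\item The parameter set $\Theta\subset\R^p$ is compact and convex, with nonempty interior.
\item The model drift $f_\theta(z)$ is smooth in $(z,\theta)$. Each derivative involving at least one differentiation in $z$ is bounded on $\R^{rd}\times\Theta$.
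\item The prior density $\nu$ of the initial state is positive and $C^1$, with $|\nabla\ln\nu(z)|\le C(1+|z|)$.
\end{enumerate}
\end{assum}

For $\phi$ in the Sobolev space $\sH^r([0,T])$, put $z=(\phi,\dots,\phi^{(r-1)})$. For a real weight $\kappa$, define the cost
\[
C_\kappa(\phi,\theta)=\frac12\int_0^T\Big[|\phi^{(r)}-f_\theta(z)|^2+\kappa\dv f_\theta(z)\Big]\mathrm{d}t
-\ln\nu(z(0))+\sum_{k,i}\frac{(Y_k^i-\phi^i(t_k))^2}{2\sigma_i^2}.
\]
When $\sigma=0$, the last sum is replaced by the constraints $\phi(t_k)=Y_k$. Let $(\hat\phi,\hat\theta)$ be any measurably chosen minimizer. It is the \emph{joint MAP estimate} if $\kappa=1$ and the \emph{minimum energy estimate} if $\kappa=0$ \cite{dta17}.

We split the cost as $C_\kappa=A(\phi)-\ln\nu(z(0))+\Phi_\theta(\phi)$, where
\begin{align*}
A(\phi)&=\frac12\int_0^T|\phi^{(r)}|^2\dd t+\sum_{k,i}\frac{(Y_k^i-\phi^i(t_k))^2}{2\sigma_i^2},\\
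\Phi_\theta(\phi)&=\int_0^T\Big[-f_\theta(z)\cdot\phi^{(r)}+\tfrac12|f_\theta(z)|^2+\tfrac\kappa2\dv f_\theta(z)\Big]\mathrm{d}t .
\end{align*}
We will compare $\Phi_\theta(\hat\phi)$ with
\begin{equation}\label{eq:L}
L_\kappa(\theta)=-\int_0^Tf_\theta(Z)\cdot\mathrm{d}V+\frac12\int_0^T|f_\theta(Z)|^2\dd t-\frac{1-\kappa}2\int_0^T\dv f_\theta(Z)\dd t,
\end{equation}
where the first integral is an It\^o integral. By Girsanov's theorem, $L_1$ is the negative log-likelihood of the complete state path given $Z_0$. The relevant time scale and error size are
\[
\eta=\Delta+(\sigma^2\Delta)^{1/2r},\qquad \Lambda=\eta T+\sqrt{\eta T}.
\]
All limits are taken with $\eta\to0$. This allows a fixed noise level $\sigma$ when $\Delta\to0$. Constants $C$ never depend on $T$, $\Delta$ or $\sigma$.

\section{The drift-free smoother}\label{sec:spline}

The minimizer $\phi^\circ$ of $A$ is a smoothing spline \cite{wahba}. Its coordinates are computed separately, so in this section $d=1$ and $\sigma$ stands for $\sigma_i$.

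Let $\cD=\sH^r([0,T])$ and $\cN=L^2([0,T])\times\R^{N+1}$, and put
\[
\iota\psi=\big(\psi^{(r)},(\psi(t_k)/\sigma)_k\big)\in\cN .
\]
If $\sigma=0$, we omit the second factor and restrict $\cD$ to functions that vanish at every $t_k$. In both cases,
\begin{equation}\label{eq:pyth}
A(\phi^\circ+\psi)=A(\phi^\circ)+\tfrac12\norm{\iota\psi}^2,\qquad\psi\in\cD .
\end{equation}
For $w=(h,c)\in\cN$, write $\cW(w)=\int h\dd V-\sum c_k\xi_k$. The weight $\omega_t(s)=e^{\alpha|s-t|/\eta}$ acts on $\cN$ by multiplication, with the factor $\omega_t(t_k)$ on $c_k$.

\begin{lem}\label{lem:spline}
There is an $\alpha>0$ such that the following hold for small $\eta$ and $0\le j<r$.
\begin{enumerate}[a.]
\item For $\psi\in\cD$, we have $\norm{\psi^{(j)}}_2\le C\eta^{r-j}\norm{\iota\psi}$ and $\norm{\psi^{(j)}}_\infty\le C\eta^{r-j-1/2}\norm{\iota\psi}$.
\item There are deterministic $m_t^j\in\iota\cD$ and $n_t\perp\iota\cD$ such that
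\begin{align*}
(X-\phi^\circ)^{(j)}(t)&=\cW(m_t^j),&\norm{\omega_tm_t^j}&\le C\eta^{r-j-1/2},\\
(\phi^\circ)^{(r)}(t)&=\cW(n_t),&\norm{\omega_tn_t}&\le C\eta^{-1/2}.
\end{align*}
\item The first component $K(t,\cdot)$ of $n_t$ satisfies $K(t,s)=K(s,t)$. Moreover,
\[
\int_0^Tn_t\dd t=(1,0)-m_T^{r-1}+m_0^{r-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Cut $[0,T]$ at sampling times into cells $J$ of length between $r\eta$ and $C\eta$. Each cell contains at least $r+1$ sampling times. Let $\norm\cdot_J$ be the norm of $\cN$ restricted to the closed cell.

Let $P$ be the Taylor polynomial of $\psi$ of degree $r-1$ at an end of $J$. On $J$ we have $|(\psi-P)^{(j)}|\le C\eta^{r-j-1/2}\norm{\iota\psi}_J$. Also, $\eta^j\sup_J|P^{(j)}|$ is at most a constant times the root mean square of $P$ over the sampling times in $J$. That constant is uniform, because it is finite for each number of points and converges as the number grows. Finally, the mean square of $\psi$ over these times is at most $C(\sigma^2\Delta/\eta)\norm{\iota\psi}_J^2\le C\eta^{2r-1}\norm{\iota\psi}_J^2$. Hence
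\begin{equation}\label{eq:local}
\sup_J|\psi^{(j)}|\le C\eta^{r-j-1/2}\norm{\iota\psi}_J .
\end{equation}
This gives (a) and shows that $\iota\cD$ is closed.

Next we claim that every $(h,c)\perp\iota\cD$ satisfies
\begin{equation}\label{eq:inverse}
\sup_J|h|\le C\eta^{-1/2}\norm{(h,c)}_J .
\end{equation}
Orthogonality makes $h$ a polynomial of degree less than $r$ between sampling times. This proves \eqref{eq:inverse} when $\eta\le2\Delta$. Otherwise $\eta^{2r}\le C\sigma^2\Delta$, and the distribution $h^{(r)}$ consists of masses $\pm c_k/\sigma$ at the $t_k$. Their total mass in $J$ is at most
\[
C\sigma^{-1}(\eta/\Delta)^{1/2}\norm{c}_J\le C\eta^{1/2-r}\norm c_J .
\]
So on $J$ the function $h$ is within $C\eta^{-1/2}\norm c_J$ of a single polynomial of degree less than $r$, and \eqref{eq:inverse} follows again.

Let $\Pi$ be the orthogonal projection onto $\iota\cD$. We localize it with exponential weights, following Combes and Thomas \cite{combes}. The function $\chi(s)=\exp(-\alpha\sqrt{1+(s-t)^2/\eta^2})$ is comparable to $1/\omega_t$, and it varies by a bounded factor on each cell. Let $\Pi w=\iota\psi$. Leibniz's rule and \eqref{eq:local} give
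\[
\iota(\chi^2\psi)=\chi^2\iota\psi+\chi w',\qquad\norm{w'}\le C\alpha\norm{\chi\iota\psi}.
\]
Since $w-\iota\psi$ is orthogonal to $\iota(\chi^2\psi)$, we obtain
\[
\norm{\chi\iota\psi}^2\le(1+C\alpha)\norm{\chi w}\norm{\chi\iota\psi}+C\alpha\norm{\chi\iota\psi}^2 .
\]
For small $\alpha$ it follows that $\norm{\chi\Pi w}\le C\norm{\chi w}$.

Define $m_t^j$ by $\ip{m_t^j,w}=\psi^{(j)}(t)$. Define $n_t$ by letting $\ip{n_t,w}$ be the first component of $w-\Pi w$ at $t$. The bounds in (b) follow from \eqref{eq:local}, \eqref{eq:inverse} and duality.

If $V$ is smooth, then $2A(X-\psi)=\norm{(\dot V,-\xi)-\iota\psi}^2$. Thus $\iota(X-\phi^\circ)=\Pi(\dot V,-\xi)$, which gives both representations in (b). The first components of $m_t^j$ and $n_t$ are piecewise polynomials. After integration by parts, both sides of each representation are continuous in $V$ for the uniform norm. They therefore hold for the diffusion as well.

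For (c), note that $K(t,s)=\ip{n_t,n_s}$ and $\int n_t\dd t=(1,0)-\Pi(1,0)$. The identity $\ip{(1,0),\iota\psi}=\psi^{(r-1)}(T)-\psi^{(r-1)}(0)$ identifies $\Pi(1,0)$.
\end{proof}

From now on $d$ is arbitrary. We write $\zeta_t$ for the state vector of $\phi^\circ$, $u_t=(\phi^\circ)^{(r)}(t)$, and $e_t=Z_t-\zeta_t$. The kernel of coordinate $i$ is $K_i$.

\section{Integrals along the smoothed path}\label{sec:integrals}

The path $\zeta$ is not adapted, so It\^o calculus does not apply to it directly. We will expand its integrals into products of functions of $Z_t$ and Gaussian variables concentrated near $t$.

Write $\xi_k=-\Delta^{-1/2}(B_{t_k+\Delta}-B_{t_k})$, where $B$ is a Wiener process independent of $(Z,W)$. Put $\bW=(W,B)$, and let $\mathcal F_s$ be generated by $Z_0$ and by $\bW$ up to time $s$. We identify $(h,c)\in\cN$ with the function
\[
\Big(h,\ \Delta^{-1/2}\sum_kc_k1_{[t_k,t_k+\Delta)}\Big)\quad\text{on }[0,T+\Delta].
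\]
This is an isometry. Since $\Delta\le\eta$, it changes weighted norms by at most a bounded factor.

We use three conventions.
\begin{itemize}
\item A Wiener integral $\int h\cdot\mathrm{d}\bW$ has \emph{size $a$ at $t$} if $\norm{\omega_th}\le a$. Sizes multiply under products, and $\alpha$ may be decreased when needed.
\item The symbol $O(a)$ denotes a random variable whose $L^q$ norm is at most $C_qa$ for every finite $q$, uniformly in time.
\item A random variable is \emph{negligible} if its $L^2$ norm is at most $C\Lambda$. In particular, the integral over $[0,T]$ of an $O(\eta)$ term is negligible.
\end{itemize}

\begin{lem}\label{lem:avg}
Let $P_t$ be a product of at most three Wiener integrals, of size $a_t$ at $t$, minus its mean. Let $H$ and its derivatives have polynomial growth. Then $\int_0^TH(Z_t)P_t\dd t$ is negligible in each of the following cases:
\begin{enumerate}[a.]
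\item $H\in C^2$ and $\int_0^Ta_t^2\dd t\le C\eta T$;
\item $H\in C^3$, the product has two factors, and $\int_0^Ta_t^2\dd t\le CT$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M_{t,s}=\E[P_t\mid\mathcal F_s]=\int_0^s\mu_{t,\tau}\cdot\mathrm{d}\bW_\tau$. By the Clark--Ocone formula, $\mu_{t,s}$ is a sum over the factors. Each summand is the kernel of that factor at $s$, times the conditional mean of the product of the other factors. Thus $\mu_{t,s}=O(\beta_t(s))$ for a deterministic $\beta_t$ with $\norm{\omega_t\beta_t}\le Ca_t$. The Burkholder inequality then gives $M_{t,s}=O(a_t/\omega_t(s))$ for $s\le t$.

Let $\mathcal L$ be the generator of $Z$, and let $\mu^W$ be the $W$-component of $\mu$. It\^o's product rule gives
\begin{equation}\label{eq:ito}
\begin{split}
H(Z_t)P_t={}&\int_0^{T+\Delta}H(Z_{s\wedge t})\mu_{t,s}\cdot\mathrm{d}\bW_s+\int_0^tM_{t,s}\nabla_vH(Z_s)\cdot\mathrm{d}W_s\\
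&+\int_0^tM_{t,s}\mathcal LH(Z_s)\dd s+\int_0^t\nabla_vH(Z_s)\cdot\mu^W_{t,s}\dd s .
\end{split}
\end{equation}
Put $\bar a^2=\int a_t^2\dd t$. The Cauchy--Schwarz inequality with the weight $\omega_t$ yields
\begin{equation}\label{eq:schur}
\int\Big(\int_0^T\beta_t(s)\dd t\Big)^2\mathrm{d}s\le C\eta\bar a^2,\qquad
\int\beta_t(s)\dd s\le C\sqrt\eta\,a_t .
\end{equation}
Integrate \eqref{eq:ito} over $t$, using the stochastic Fubini theorem and It\^o's isometry. The four terms have $L^2$ norms at most $C\bar a$ times
\[
\sqrt\eta,\qquad\eta,\qquad\eta\sqrt T,\qquad\sqrt{\eta T},
\]
respectively. This proves (a), and it handles the first three terms in (b).

In case (b), the fourth term is $\int_0^T\nabla_vH(Z_s)\cdot\big(\int_s^T\mu^W_{t,s}\dd t\big)\mathrm{d}s$. The inner integral is a Wiener integral whose kernel is supported in $[0,s]$. On that interval $\omega_s\le\omega_t$, so its size at $s$ is at most $C\int\beta_t(s)\dd t$, with $\beta_t$ chosen as the sum of each kernel's modulus times the size of the other factor. By \eqref{eq:schur}, case (a) applies to it.
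\end{proof}

The next result is the central estimate.

\begin{prop}\label{prop:wz}
Let $g\in C^4(\R^{rd},\R^d)$ and $H\in C^3(\R^{rd})$. Suppose that they and their derivatives up to these orders are bounded by $(1+|z|)^2$. Then
\begin{gather}
\int_0^Tg(\zeta)\cdot u\dd t-\int_0^Tg(Z)\cdot\mathrm{d}V-\frac12\int_0^T\dv g(Z)\dd t,\label{eq:wz1}\\
\int_0^T\big[H(\zeta)-H(Z)\big]\mathrm{d}t\label{eq:wz2}
\end{gather}
are negligible, with a constant independent of $g$ and $H$.
\end{prop}

\begin{proof}
\emph{Step 1: separating the Gaussian parts.}
For every $C^2$ function $Q$ whose derivatives have polynomial growth, Taylor's formula and stationarity give
\begin{equation}\label{eq:incr}
Q(Z_s)-Q(Z_t)=\nabla_vQ(Z_t)\cdot(W_s-W_t)+O(|s-t|).
\end{equation}
The left-hand side is also $O(|s-t|^{1/2})$. Put $F_t=f_*(Z_t)$ and insert $\mathrm{d}V=F\dd t+\mathrm{d}W$ into Lemma~\ref{lem:spline}b. The weighted bounds and \eqref{eq:incr} give
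\begin{equation}\label{eq:split}
e_t=\tilde e_t+b(t)F_t+O(\eta^{3/2}),\qquad
u_t=\tilde u_t+\lambda(t)F_t+\varrho_t+O(\eta).
\end{equation}
The terms in \eqref{eq:split} are as follows.
\begin{itemize}
\item The entries of $\tilde e_t$ and $\tilde u_t$ are Wiener integrals with kernels $m_t^j$ and $n_t$. Their sizes are $C\eta^{1/2}$ and $C\eta^{-1/2}$.
\item The matrix $b(t)$ is deterministic, with $|b(t)|\le C\eta$.
\item The matrix $\lambda(t)$ is diagonal, with bounded entries $\lambda_i(t)=\int K_i(t,s)\dd s$. By Lemma~\ref{lem:spline}c, $\int_0^T|\lambda_i-1|\dd t\le C\eta$.
\item Finally, $\varrho_t^i=\nabla_vf_*^i(Z_t)\cdot\int K_i(t,s)(W_s-W_t)\dd s$. The kernel of this last Wiener integral is bounded by $C/\omega_t$, so after halving $\alpha$ its size is $C\sqrt\eta$.
\end{itemize}
Since $m_t^j\perp n_t$ and different coordinates use independent noises,
\begin{equation}\label{eq:orth}
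\E[\tilde e_t\tilde u_t^\intercal]=0 .
\end{equation}

\emph{Step 2: expansion around the true path.}
We have $H(\zeta)=H(Z)-DH(Z)\tilde e+O(\eta)$, so Lemma~\ref{lem:avg}a proves the claim for \eqref{eq:wz2}. Similarly, with all derivatives of $g$ evaluated at $Z_t$,
\begin{align*}
g(\zeta)\cdot u={}&g\cdot\tilde u+g\cdot\lambda F-Dg[\tilde e]\cdot\tilde u\\
&+\Big\{g\cdot\varrho-Dg[\tilde e]\cdot\lambda F-Dg[bF]\cdot\tilde u+\tfrac12D^2g[\tilde e,\tilde e]\cdot\tilde u\Big\}+O(\eta).
\end{align*}
Each term in braces is a sum of $C^2$ functions of $Z_t$ multiplied by products of one or three Wiener integrals. These products have mean zero and size $C\sqrt\eta$, so Lemma~\ref{lem:avg}a applies. The term $Dg[\tilde e]\cdot\tilde u$ is covered by \eqref{eq:orth} and Lemma~\ref{lem:avg}b. Also, $\int g\cdot\lambda F\dd t=\int g\cdot F\dd t+O(\eta)$.

It remains to show that, for each $i$ and up to a negligible error,
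\begin{equation}\label{eq:goal}
\int_0^Tg^i(Z_t)\tilde u^i_t\dd t=\int_0^Tg^i(Z)\dd W^i+\frac12\int_0^T\partial_{v_i}g^i(Z)\dd t .
\end{equation}

\emph{Step 3: the leading term.}
Apply \eqref{eq:ito} with $H=g^i$ and $P_t=\tilde u_t^i$, so that $\mu_{t,s}=n_t(s)$. Integrate over $t$ and consider the four resulting terms.

In the first, replace $g^i(Z_{s\wedge t})$ by $g^i(Z_s)$. The second moment of the error is at most
\[
C\int\Big(\int_0^T|t-s|^{1/2}|n_t(s)|\dd t\Big)^2\mathrm{d}s\le C\eta^2\int_0^T\norm{\omega_tn_t}^2\dd t\le C\eta T .
\]
By Lemma~\ref{lem:spline}c, what remains is $\int_0^Tg^i(Z)\dd W^i+O(\sqrt\eta)$.

The second and third terms involve $\int_s^TM_{t,s}\dd t$. This is a Wiener integral whose size at $s$ is at most
\[
C\eta^{-1/2}\int_s^T\frac{\mathrm{d}t}{\omega_t(s)}\le C\sqrt\eta .
\]
They are negligible by It\^o's isometry and by Lemma~\ref{lem:avg}a, respectively.

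Put $Q=\partial_{v_i}g^i$. By the symmetry of $K_i$, the fourth term is
\[
\iint_{s<t}Q(Z_s)K_i(t,s)\dd s\dd t
=\frac12\int_0^TQ(Z_s)\lambda_i(s)\dd s+\frac12\iint_{s<t}\big[Q(Z_s)-Q(Z_t)\big]K_i(t,s)\dd s\dd t .
\]
The first integral on the right is $\frac12\int Q(Z)\dd s+O(\eta)$. By \eqref{eq:incr}, the inner integral of the second has the same form as $\varrho_t$, up to $O(\eta)$. Lemma~\ref{lem:avg}a makes it negligible, and \eqref{eq:goal} follows.
\end{proof}

\section{Limit of the joint estimates}\label{sec:limit}

We now pass from the spline to the minimizer of the full cost. The argument is global and needs neither convexity nor uniqueness. Define
\[
S=\eta\,\big\lVert1+|\zeta|+|u|\big\rVert_{L^2(0,T)}+\sqrt\eta\,\big(1+|\zeta_0|+|\zeta_T|\big).
\]
By \eqref{eq:split}, $\E S^2\le C\eta T$.

\begin{lem}\label{lem:corr}
Let $\Psi(\phi)=\int_0^T[g(z)\cdot\phi^{(r)}+H(z)]\dd t$, where $|Dg|\le1$ and $|g|+|\nabla H|\le1+|z|$. For small $\eta$ a minimizer $(\hat\phi,\hat\theta)$ exists, and every minimizer satisfies
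\[
\norm{\iota(\hat\phi-\phi^\circ)}\le CS,\qquad|\Psi(\hat\phi)-\Psi(\phi^\circ)|\le CS^2 .
\]
\end{lem}

\begin{proof}
Let $\psi\in\cD^d$, with state vector $\psi_z$ and last block $\psi_v$. Along $\phi=\phi^\circ+\tau\psi$, integration by parts gives
\[
\frac{\mathrm{d}\Psi}{\mathrm{d}\tau}=\int_0^T\Big[Dg[\psi_z]\cdot\phi^{(r)}-Dg[\dot z]\cdot\psi_v+DH[\psi_z]\Big]\mathrm{d}t+\big[g\cdot\psi_v\big]_0^T .
\]
Here $|\dot z|\le|z|+|\phi^{(r)}|$. Lemma~\ref{lem:spline}a gives $\norm{\psi_z}_2\le C\eta\norm{\iota\psi}$ and $\norm{\psi_z}_\infty\le C\sqrt\eta\norm{\iota\psi}$. Therefore
\begin{equation}\label{eq:lip}
|\Psi(\phi^\circ+\psi)-\Psi(\phi^\circ)|\le CS\norm{\iota\psi}+C\eta\norm{\iota\psi}^2 .
\end{equation}
The same bound holds for $\Phi_\theta$, uniformly in $\theta$, and for $\ln\nu(z(0))$. Together with \eqref{eq:pyth}, this gives
\[
C_\kappa(\phi^\circ+\psi,\theta)-C_\kappa(\phi^\circ,\theta)\ge(\tfrac12-C\eta)\norm{\iota\psi}^2-CS\norm{\iota\psi}.
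\]
The cost is thus coercive. It is also weakly lower semicontinuous, so a minimizer exists. At a minimizer the left-hand side is not positive, whence $\norm{\iota\psi}\le CS$. The second claim now follows from \eqref{eq:lip}.
\end{proof}

\begin{thm}\label{thm:lik}
Under Assumptions~\ref{as:state} and~\ref{as:model}, for each $\kappa$,
\[
\big\lVert\theta\mapsto\Phi_\theta(\hat\phi)-L_\kappa(\theta)\big\rVert_{C^1(\Theta)}=O_P\big(\eta T+\sqrt{\eta T}\big).
\]
\end{thm}

\begin{proof}
Lemma~\ref{lem:corr} applies to $\Phi_\theta$ and $\partial_\theta\Phi_\theta$, uniformly in $\theta$. It lets us replace $\hat\phi$ by $\phi^\circ$ with an error $O_P(\eta T)$. Each $\theta$-derivative of $\Phi_\theta(\phi^\circ)-L_\kappa(\theta)$ is a combination of \eqref{eq:wz1} and \eqref{eq:wz2}, so it is negligible uniformly in $\theta$. Hence every $\sH^m(\Theta)$ norm of this difference is negligible. Sobolev's embedding with $m>1+p/2$ completes the proof.
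\end{proof}

For the statistical conclusions we need the usual identifiability conditions.

\begin{assum}[identifiability]\label{as:id}\hfill
\begin{enumerate}[a.]
\item We have $f_*=f_{\theta_*}$ for an interior point $\theta_*$ of $\Theta$, and $\pi(|f_\theta-f_*|^2)>0$ for $\theta\ne\theta_*$.
\item The Fisher information $\mathcal I=\pi(\partial_\theta f_{\theta_*}^\intercal\partial_\theta f_{\theta_*})$ of the complete path is nonsingular.
\end{enumerate}
\end{assum}

Let $\theta_{\mathrm{ML}}$ minimize $L_1$. We call an estimator \emph{efficient} if it has the same limit law as $\theta_{\mathrm{ML}}$, which uses the entire state path without sampling or noise. Define
\begin{equation}\label{eq:D}
D_\kappa(\theta)=\frac12\pi\big(|f_\theta-f_*|^2\big)-\frac12\sum_{i=1}^d(1-\kappa_i)\,\pi\big(\partial_{v_i}f_\theta^i\big).
\end{equation}
Here $\kappa_i=\kappa$ for all $i$. Unequal weights will appear in Section~\ref{sec:disc}.

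\begin{thm}[main theorem]\label{thm:main}
Let Assumptions~\ref{as:state} and~\ref{as:model} hold, and let $T\to\infty$ and $\eta\to0$.
\begin{enumerate}[a.]
\item For every $\kappa$, the distance from $\hat\theta$ to the set of minimizers of $D_\kappa$ tends to zero in probability.
\item Under Assumption~\ref{as:id}, the joint MAP estimate is consistent, and
\[
\hat\theta-\theta_{\mathrm{ML}}=O_P\big(\eta+\sqrt{\eta/T}\big).
\]
If $T\eta^2\to0$, then $\sqrt T(\hat\theta-\theta_*)$ converges in law to $\cN(0,\mathcal I^{-1})$.
\item Under Assumption~\ref{as:id}, suppose that $\pi(\dv\partial_\theta f_{\theta_*})\ne0$. Then $\hat\theta$ is inconsistent for every $\kappa\ne1$. In particular, the minimum energy estimate is inconsistent.
\end{enumerate}
\end{thm}

\begin{proof}
Substitute $\mathrm{d}V=f_*\dd t+\mathrm{d}W$ in \eqref{eq:L}. The integral $\int f_\theta(Z)\cdot\mathrm{d}W$ is $O_P(\sqrt T)$ in $C^2(\Theta)$, by It\^o's isometry and Sobolev's embedding. The ergodic theorem in $C^2(\Theta)$ handles the time integrals. Hence
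\[
L_\kappa/T\to D_\kappa-\tfrac12\pi(|f_*|^2)\quad\text{in }C^2(\Theta),\text{ in probability.}
\]
The estimate $\hat\theta$ minimizes $\theta\mapsto\Phi_\theta(\hat\phi)$, and $\Lambda/T\to0$. Theorem~\ref{thm:lik} therefore gives (a).

For $\kappa=1$, the only minimizer of $D_1$ is $\theta_*$. Thus $\hat\theta$ and $\theta_{\mathrm{ML}}$ are consistent, and they are interior points with probability tending to one. On that event $\partial_\theta L_1(\theta_{\mathrm{ML}})=0$, while Theorem~\ref{thm:lik} gives $\partial_\theta L_1(\hat\theta)=O_P(\Lambda)$. The Hessian of $L_1/T$ on the segment between the two estimates tends to $\mathcal I$. It follows that $\hat\theta-\theta_{\mathrm{ML}}=O_P(\Lambda/T)$.

In the same way,
\[
\sqrt T(\theta_{\mathrm{ML}}-\theta_*)=\mathcal I^{-1}T^{-1/2}\int_0^T\partial_\theta f_{\theta_*}(Z)^\intercal\dd W+o_P(1).
\]
The martingale central limit theorem gives the limit $\cN(0,\mathcal I^{-1})$. Since $\Lambda/\sqrt T=\eta\sqrt T+\sqrt\eta$, part (b) follows.

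Finally, $\partial_\theta D_\kappa(\theta_*)=-\frac12(1-\kappa)\pi(\dv\partial_\theta f_{\theta_*})$. If this is nonzero, then $\theta_*$ is not a minimizer of $D_\kappa$, and (c) follows from (a).
\end{proof}

Equation \eqref{eq:ou} shows that the error order $\eta$ and the condition $T\eta^2\to0$ cannot be improved in general.

The limit in (a) has a simple meaning. Suppose that $\pi$ has a density with $\nabla_v\ln\pi\in L^2(\pi)$. Integrating by parts in \eqref{eq:D} gives
\begin{equation}\label{eq:flow}
D_\kappa(\theta)=\tfrac12\pi\big(|f_\theta-b_\kappa|^2\big)+\text{const},\qquad
b_\kappa^i=f_*^i-\tfrac12(1-\kappa_i)\,\partial_{v_i}\ln\pi .
\end{equation}
The stationary Fokker--Planck equation says that the noise-free system $x^{(r)}=b_0(z)$ preserves $\pi$. Minimum energy estimation thus fits this \emph{probability flow}, while joint MAP estimation fits the drift $b_1=f_*$.

\begin{rem}[state estimates]
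By Lemmas~\ref{lem:spline}a and~\ref{lem:corr}, the estimated state is within $O_P(\eta^{3/2})$ of $\zeta$ in root mean square over $[0,T]$, for every $\kappa$. The error of $\zeta$ itself is $O_P(\eta^{1/2})$. The two estimators therefore give nearly the same states, even when their parameters differ at order one.
\end{rem}

\begin{rem}[global optimization]
The proofs use only two properties of the estimate: $\hat\theta$ minimizes $C_\kappa(\hat\phi,\cdot)$, and $C_\kappa(\hat\phi,\hat\theta)\le C_\kappa(\phi^\circ,\hat\theta)$. A global minimum over paths is not required. In particular, the theorem also covers the two-stage method with $\hat\phi=\phi^\circ$.
\end{rem}

\section{Discretized joint estimation}\label{sec:disc}

Let $r=1$, and let the step be $\delta=\Delta/\ell$, where the integer $\ell\ge1$ may vary with $T$. Paths are now piecewise linear, with nodes $s_j=j\delta$ and values $x_j$. Put $\bar f_j=\frac12(f_\theta(x_j)+f_\theta(x_{j+1}))$. The trapezoidal and Euler costs of \cite{dta14} are obtained by replacing $\Phi_\theta$ with
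\begin{align*}
\Phi^{\mathrm T}_\theta&=\sum_j\Big[-\bar f_j\cdot(x_{j+1}-x_j)+\tfrac\delta2|\bar f_j|^2-\ln\det\big(\mathrm I-\tfrac\delta2Df_\theta(x_{j+1})\big)\Big],\\
\Phi^{\mathrm E}_\theta&=\sum_j\Big[-f_\theta(x_j)\cdot(x_{j+1}-x_j)+\tfrac\delta2|f_\theta(x_j)|^2\Big].
\end{align*}

\begin{thm}\label{thm:disc}
Let Assumptions~\ref{as:state} and~\ref{as:model} hold, and let $T\to\infty$ and $\eta\to0$.
\begin{enumerate}[a.]
\item The trapezoidal estimator satisfies Theorem~\ref{thm:main}b for every choice of $\ell$.
\item Suppose that
\[
\frac{\delta}{\sqrt{\Delta^2+4\sigma_i^2\Delta}}\to\kappa_i,\qquad i=1,\dots,d .
\]
Then the Euler estimator satisfies Theorem~\ref{thm:main}a with these weights in \eqref{eq:D}.
\end{enumerate}
\end{thm}

\begin{proof}
Both functionals, and their derivatives in $\theta$, have the form
\[
\sum_jg_j\cdot(x_{j+1}-x_j)+\delta\sum_jH(x_j,x_{j+1}).
\]
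Here $g_j$ is $\bar g_j=\frac12(g(x_j)+g(x_{j+1}))$ or $g(x_j)$. The function $H$ is smooth, with bounds uniform in small $\delta$. The value $H(x,x)$ differs by $O(\delta)$ from the corresponding continuous-time integrand, with weight $1$ for the trapezoidal scheme and weight $0$ for the Euler scheme.

The spline $\phi^\circ$ is piecewise linear with breaks at the $t_k$, so it is an admissible path. Summation by parts bounds the derivative of the first sum in a direction $\psi$ by
\[
C\sum_j\big(|\psi(s_j)|+|\psi(s_{j+1})|\big)|x_{j+1}-x_j|\le C\norm\psi_2\norm{\dot\phi}_2,
\]
plus the same boundary terms as in Lemma~\ref{lem:corr}. Thus \eqref{eq:lip} and that lemma remain valid, and it is enough to evaluate both sums at $\phi^\circ$. Recall that $\delta\le\eta$.

\emph{The second sum.}
For $t\in[s_j,s_{j+1}]$, Taylor's formula and \eqref{eq:split} give
\[
H(x_j,x_{j+1})=H(\zeta_t,\zeta_t)+\big[(s_j-t)\nabla_1H+(s_{j+1}-t)\nabla_2H\big](Z_t,Z_t)\cdot\tilde u_t+O(\eta).
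\]
The Wiener integrals in the middle term, with their time factors, have size $C\sqrt\eta$. By Lemma~\ref{lem:avg}a, the sum differs negligibly from $\int H(\zeta,\zeta)\dd t$.

\emph{The trapezoidal scheme.}
The error formula of the trapezoidal rule gives
\[
\sum_j\bar g_j\cdot(x_{j+1}-x_j)-\int_0^Tg(\zeta)\cdot u\dd t
=\frac12\sum_j\int_{s_j}^{s_{j+1}}(t-s_j)(s_{j+1}-t)\,D^2g(\zeta)[u,u]\cdot u\dd t .
\]
Replacing $(\zeta,u)$ by $(Z,\tilde u)$ changes the integrand by $O(\eta)$. What remains involves centered cubic products of size $C\delta^2\eta^{-3/2}\le C\sqrt\eta$, so it is negligible by Lemma~\ref{lem:avg}a. Hence Theorem~\ref{thm:lik} holds for $\Phi^{\mathrm T}$ with $\kappa=1$, and (a) follows as before.

\emph{The Euler scheme.}
The difference between the two versions of the first sum is exactly
\[
\sum_j(\bar g_j-g(x_j))\cdot(x_{j+1}-x_j)=\frac\delta2\int_0^TDg(\zeta)[u]\cdot u\dd t .
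\]
Replacing $(\zeta,u)$ by $(Z,\tilde u)$ costs $O(\sqrt\eta\,T)$. By Lemma~\ref{lem:avg}b, we may then replace $\tilde u\tilde u^\intercal$ by its mean. This leaves
\[
\frac\delta2\sum_i\int_0^T\E(\tilde u_t^i)^2\,\partial_ig^i(Z_t)\dd t .
\]

To compute the variance, let $\mathbf T$ be the $N\times N$ tridiagonal matrix with entries $(-1,2,-1)$, and put $\Sigma=\Delta\mathrm I+\sigma_i^2\mathbf T$. The normal equations of the spline say that its slopes are $\Sigma^{-1}(Y^i_{k+1}-Y^i_k)_k$. The Gaussian part of these increments has covariance $\Sigma$. So the variances $\E(\tilde u_t^i)^2$ are the diagonal entries of $\Sigma^{-1}$.

Each such entry is at most the diagonal entry of the inverse of the doubly infinite matrix, which is
\[
\gamma_i=\frac1\pi\int_0^\pi\frac{\mathrm{d}y}{\Delta+2\sigma_i^2(1-\cos y)}=\frac1{\sqrt{\Delta^2+4\sigma_i^2\Delta}} .
\]
The eigenvalues of $\Sigma^{-1}$ are the values of this decreasing integrand at $y=k\pi/(N+1)$ for $1\le k\le N$. Hence $\operatorname{tr}\Sigma^{-1}\ge N\gamma_i-1/\Delta$, and therefore
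\[
\int_0^T|\gamma_i-\E(\tilde u_t^i)^2|\dd t\le1 .
\]
Now $\delta\gamma_i\to\kappa_i$. The Sobolev embedding and ergodic arguments used above show that $\Phi^{\mathrm E}_\theta(\hat\phi)/T$ converges uniformly to $D_\kappa$ plus a constant. This proves (b).
\end{proof}

The Euler weights all tend to one only if eventually $\ell=1$ and $\sigma^2/\Delta\to0$. Intermediate nodes, or appreciable measurement noise, move the estimator towards minimum energy. In the example of Section~\ref{sec:ex}, the Euler scheme with $\ell$ steps per sample converges to $\theta_*/\ell$.

\section{Nonparametric drifts}\label{sec:np}

Proposition~\ref{prop:wz} is linear in the test function, so it extends to infinite-dimensional families. Let $f=f^\flat+g$, where $f^\flat$ is known and smooth, with bounded derivatives of every positive order. The unknown $g$ ranges over a closed ball of the periodic Sobolev space $\sH^\beta$ on $\R^{rd}/\mathbb Z^{rd}$. Fix $\beta\ge\beta_0>4+rd/2$. Let $(\hat\phi,\hat g)$ minimize $C_1$ over paths and over this ball.

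\begin{thm}\label{thm:np}
Let Assumptions~\ref{as:state} and~\ref{as:model}c hold, and let $f_*=f^\flat+g_*$ with $g_*$ in the ball. Suppose that the strong mixing coefficients of $Z$ are integrable, and that the image of $\pi$ on the torus has a density bounded away from zero. If $T\to\infty$ and $\eta\le T^{-(\beta+\beta_0)/(2\beta+rd)}$, then
\[
\norm{\hat g-g_*}_{L^2}=O_P\big(T^{-\beta/(2\beta+rd)}\big).
\]
\end{thm}

For $r=1$, this is the optimal rate for a continuous noise-free record; see \cite{nickl}.

\begin{proof}
Put $\gamma=\hat g-g_*$. Minimality in the drift gives
\[
0\ge\int_0^T\Big[-\gamma\cdot\hat\phi^{(r)}+\gamma\cdot f_*+\tfrac12\dv\gamma+\tfrac12|\gamma|^2\Big]\mathrm{d}t,
\]
with all functions evaluated along the estimated state. Lemma~\ref{lem:corr} holds uniformly over the ball, which is compact in $C^2$. It replaces $\hat\phi$ by $\phi^\circ$ with an error $O_P(\eta T)\norm\gamma_{C^2}$.

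For the Fourier mode of frequency $j$, the errors in Proposition~\ref{prop:wz} have $L^2$ norm at most $C(1+|j|)^4\Lambda$. Since $\sum_j(1+|j|)^{8-2\beta_0}<\infty$, the Cauchy--Schwarz inequality makes them $O_P(\Lambda)$ uniformly over the unit ball of $\sH^{\beta_0}$. This space is an algebra, so the bound also covers $|\gamma|^2$. Defining stochastic integrals through Fourier series, we obtain
\begin{equation}\label{eq:basic}
\frac12\int_0^T|\gamma(Z)|^2\dd t\le\int_0^T\gamma(Z)\cdot\mathrm{d}W+O_P(\Lambda)\norm\gamma_{\sH^{\beta_0}} .
\end{equation}

Let $\varepsilon=T^{-\beta/(2\beta+rd)}$ and $w_j=1+\varepsilon^2(1+|j|)^{2\beta}$. In terms of Fourier coefficients, put $\norm\gamma_\varepsilon^2=\sum_jw_j|\gamma_j|^2$. Then $\sum_jw_j^{-1}\le CT\varepsilon^2$. We bound the three terms of \eqref{eq:basic} in this norm.

First, It\^o's isometry and the Cauchy--Schwarz inequality bound the stochastic integral by $O_P(T\varepsilon)\norm\gamma_\varepsilon$.

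Second, the time average of a product of two Fourier modes has variance at most $C/T$, by mixing. Hence
\[
\E\sup_{\norm h_\varepsilon\le1}\Big|\frac1T\int_0^T|h(Z)|^2\dd t-\pi(|h|^2)\Big|^2
\le\frac CT\Big(\sum_jw_j^{-1}\Big)^2\le CT\varepsilon^4\to0 .
\]
The density bound and the boundedness of the ball give $\pi(|\gamma|^2)\ge c\norm\gamma_\varepsilon^2-C\varepsilon^2$ with $c>0$.

Third, $\norm\gamma_{\sH^{\beta_0}}\le C\varepsilon^{-\beta_0/\beta}\norm\gamma_\varepsilon$, while $\Lambda/T\le2(\eta+T^{-1})\le4\varepsilon^{1+\beta_0/\beta}$.

Dividing \eqref{eq:basic} by $T$ now gives
\[
(c-o_P(1))\norm\gamma_\varepsilon^2\le C\varepsilon^2+O_P(\varepsilon)\norm\gamma_\varepsilon .
\]
Thus $\norm\gamma_\varepsilon=O_P(\varepsilon)$.
\end{proof}

\section{Examples}\label{sec:examples}

In the first two examples, we assume that the limiting drift is represented by exactly one point of $\Theta$.

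\emph{Mechanical systems.}
Take $r=2$ and $f_*=-\nabla U(x)-\gamma_*v$, with noisy measurements of the position. Then $\pi$ is proportional to $\exp[-\gamma_*(2U+|v|^2)]$, and \eqref{eq:flow} gives
\[
b_\kappa=-\nabla U-\kappa\gamma_*v .
\]
Both estimators recover the potential, but minimum energy returns zero damping. This accounts for the kind of bias reported in \cite{dta17}. At a fixed noise level, the joint MAP estimator is efficient when $T^2\Delta\to0$.

\emph{Gradient systems.}
Take $r=1$ and $f_*=-\nabla U$. Then $b_\kappa=\kappa f_*$, so minimum energy returns the zero vector field.

\emph{A hidden noise source.}
The structure \eqref{eq:sde} cannot simply be dropped. Take two independent copies of the process in Section~\ref{sec:ex}, with a common parameter and independent centered Gaussian priors, and measure only the first copy. The second path is estimated by zero, and it contributes $-\theta T/2$ to the MAP cost. This amounts to $\kappa=2$ for the first copy. By Theorem~\ref{thm:main}a, the estimate tends to $2\theta_*$ if that point lies in $\Theta$.

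\section{Conclusions and Future Work}\label{sec:concl}

For the systems \eqref{eq:sde}, the choice between the two costs of \cite{dta14} has a definite answer. It has little effect on the estimated states, but it decides whether the drift is identified. The Onsager--Machlup cost reproduces the likelihood of the complete path, with an error of order $\eta$ per unit time over long records. It yields efficient parameter estimates without a filter and without corrections specific to the order of the system. The energy cost fits the probability flow instead. Among the two discretizations, the trapezoidal scheme preserves efficiency at every step size.

The results concern globally Lipschitz drifts, known additive noise and the limit $\eta\to0$. At a fixed $\eta$ a bias generally remains, and the last example shows that hidden noise sources can leave a bias even in the limit. State-dependent diffusion and nonlinear measurements make the drift-free smoother nonlinear, so they need a further argument. It would also be useful to compute the term of order $\eta$ in Theorem~\ref{thm:lik}, since subtracting it from the cost should extend efficiency to longer records.

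\begin{thebibliography}{99}\small
\bibitem{bruckner} D.~B. Br\"uckner, P.~Ronceray and C.~P. Broedersz. Inferring the dynamics of underdamped stochastic systems. \emph{Phys. Rev. Lett.} 125, 2020.
\bibitem{combes} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34, 1973.
\bibitem{diehl} J.~Diehl, P.~Friz and H.~Mai. Pathwise stability of likelihood estimators for diffusions via rough paths. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{dta14} D.~A. Dutra, B.~O.~S. Teixeira and L.~A. Aguirre. Maximum a posteriori state path estimation: discretization limits and their interpretation. \emph{Automatica} 50, 2014. arXiv:1403.5194.
\bibitem{dta17} D.~A. Dutra, B.~O.~S. Teixeira and L.~A. Aguirre. Joint maximum a posteriori state path and parameter estimation in stochastic differential equations. \emph{Automatica} 81, 2017.
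\bibitem{favetto} B.~Favetto. Parameter estimation by contrast minimization for noisy observations of a diffusion process. \emph{Statistics} 48, 2014.
\bibitem{frishman} A.~Frishman and P.~Ronceray. Learning force fields from stochastic trajectories. \emph{Phys. Rev. X} 10, 2020.
\bibitem{gloter} A.~Gloter. Parameter estimation for a discretely observed integrated diffusion process. \emph{Scand. J. Statist.} 33, 2006.
\bibitem{hyvarinen} A.~Hyv\"arinen. Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.} 6, 2005.
\bibitem{little} R.~J.~A. Little and D.~B. Rubin. On jointly estimating parameters and missing data by maximizing the complete-data likelihood. \emph{Amer. Statist.} 37, 1983.
\bibitem{msh} J.~C. Mattingly, A.~M. Stuart and D.~J. Higham. Ergodicity for SDEs and approximations: locally Lipschitz vector fields and degenerate noise. \emph{Stochastic Process. Appl.} 101, 2002.
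\bibitem{nakakita} S.~H. Nakakita and M.~Uchida. Inference for ergodic diffusions plus noise. \emph{Scand. J. Statist.} 46, 2019.
\bibitem{nelson} E.~Nelson. \emph{Dynamical Theories of Brownian Motion}. Princeton University Press, 1967.
\bibitem{neyman} J.~Neyman and E.~L. Scott. Consistent estimates based on partially consistent observations. \emph{Econometrica} 16, 1948.
\bibitem{nickl} R.~Nickl and K.~Ray. Nonparametric statistical inference for drift vector fields of multi-dimensional diffusions. \emph{Ann. Statist.} 48, 2020.
\bibitem{pokern} Y.~Pokern, A.~M. Stuart and P.~Wiberg. Parameter estimation for partially observed hypoelliptic diffusions. \emph{J. R. Stat. Soc. B} 71, 2009.
\bibitem{samson} A.~Samson and M.~Thieullen. A contrast estimator for completely or partially observed hypoelliptic diffusion. \emph{Stochastic Process. Appl.} 122, 2012.
\bibitem{schmisser} E.~Schmisser. Non-parametric drift estimation for diffusions from noisy data. \emph{Statistics \& Decisions} 28, 2011.
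\bibitem{tremolet} Y.~Tr\'emolet. Accounting for an imperfect model in 4D-Var. \emph{Q. J. R. Meteorol. Soc.} 132, 2006.
\bibitem{varziri} M.~S. Varziri, K.~B. McAuley and P.~J. McLellan. Parameter estimation in continuous-time dynamic models in the presence of unmeasured states and nonstationary disturbances. \emph{Ind. Eng. Chem. Res.} 47, 2008.
\bibitem{wahba} G.~Wahba. Improper priors, spline smoothing and the problem of guarding against model errors in regression. \emph{J. R. Stat. Soc. B} 40, 1978.
\bibitem{wong} E.~Wong and M.~Zakai. On the convergence of ordinary integrals to stochastic integrals. \emph{Ann. Math. Statist.} 36, 1965.
\end{thebibliography}

\end{document}
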